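\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\divi}{div}

\begin{document}

\title[Bicritical functions with colliding critical points]
{Arboreal Galois groups for bicritical rational functions
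with colliding critical points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37P05, 11R32, 14G25}

\begin{abstract}
Let $f$ be a rational function of degree $d\geq 2$ with two totally
ramified critical points that collide at the $\ell$-th iterate.
For $d=2$, Pink found the Galois group of the iterated preimages of a
generic point, and Benedetto and Dietrich gave necessary and sufficient
conditions for a given point to attain that group.
We determine the generic group and its constant field, and give such
conditions, in every degree. A test over a single field suffices when $d$
is a prime power, and we show that this test fails in all other degrees.
We then prove unconditionally that each of our groups, and both of Pink's
groups for every $\ell$, occur as arboreal Galois groups over number fields.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field, and let $f\in K(z)$ have degree $d\geq 2$, where $d$ is
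invertible in $K$. Fix a point $x_0\in\PP^1(K)$ that is not
\emph{postcritical}, that is, not of the form $f^n(\xi)$ with $n\geq 1$ and
$\xi$ critical. The sets $f^{-n}(x_0)$ are then the levels of a $d$-ary
rooted tree, in which each point is joined to its image. Put
\[ K_n:=K(f^{-n}(x_0)), \qquad K_\infty:=\bigcup_{n} K_n, \qquad
G_\infty:=\Gal(K_\infty/K). \]
The \emph{arboreal Galois group} $G_\infty$ acts faithfully on the tree.
Isomorphisms of such groups are always meant to come from isomorphisms of
trees.

One wants to know the largest group that $f$ allows, and which points $x_0$
attain it. We study these questions when $f$ is \emph{bicritical}, meaning
that it has two distinct totally ramified points $\xi_1,\xi_2$. Every
quadratic function is bicritical. We use a coordinate $z$, defined over
$K(\xi_1,\xi_2)$, in which $\xi_1=0$ and $\xi_2=\infty$. Then $f$ is a
linear fractional function of $z^d$.

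\begin{defin}
A bicritical function $f$ of degree $d$ has \emph{collision type}
$(d,e,\ell)$ if $f^\ell(0)=f^\ell(\infty)$ and
$f^{\ell-1}(0)\neq f^{\ell-1}(\infty)$, and the $d$-th root of unity
\[ \zeta:=f^{\ell-1}(0)/f^{\ell-1}(\infty) \]
has order $e$. Necessarily $\ell\geq 2$ and $e\geq 2$.
\end{defin}

Suppose that $d=2$ and that $f$ is not postcritically finite (PCF).
Pink \cite[Section~4]{Pink} showed that the group at a generic root point is
a certain group $M_\ell$ if the critical points are $K$-rational, and
otherwise a group $\widetilde M_\ell$ containing $M_\ell$ with index~$2$.
Benedetto and Dietrich \cite[Theorems~1.2 and~1.3]{BD} described these groups
by parity conditions. They proved that $G_\infty$ is the whole group exactly
when an explicit sequence is independent modulo squares, in analogy with
Stoll's criterion \cite{Stoll} for $z^2+a$. Their paper is the closest
predecessor of this one. It does not address whether the criterion is ever
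met over a number field.

In higher degree, \cite{BDN} gives sufficient conditions for maximality for
cubic polynomials with colliding critical points. Juul \cite{Juul} determines
generic groups for polynomials of every degree with simple colliding critical
points. In both papers the monodromy group of $f$ is $S_d$, whereas for
bicritical functions it is cyclic. Goksel and Jones \cite{GJ} show that for
bicritical $f$, after a finite extension of $K$, the group $G_\infty$ lies in
an iterated wreath product of cyclic groups. Adams and Hyde \cite{AH} compute
the generic groups of unicritical polynomials, whose two critical points never
collide.

We extend both theorems of \cite{BD} to every collision type. Fix a primitive
$d$-th root of unity $\omega$ with $\omega^{d/e}=\zeta$.
In Section~\ref{sec:prelim} we define a group $\Gamma=\Gamma_{d,e,\ell}$ of
tree automorphisms, with $\Gamma_{2,2,\ell}=M_\ell$. We also define explicit
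rational functions $\kappa_1,\kappa_2,\ldots$ of degree at most one, and a
$(d/e)$-th root $\theta$ of an explicit constant. Set
\[ L:=K(\xi_1,\xi_2,\omega,\theta), \qquad L_n:=LK_n, \qquad
H_n:=\Gal(L_n/L) \qquad (n\leq\infty). \]
Let $\Gamma_n$ be the restriction of $\Gamma$ to the first $n$ levels, with
$\Gamma_\infty=\Gamma$.

\begin{thm}\label{thm:group}
Let $f$ have collision type $(d,e,\ell)$.
\begin{enumerate}
\item The extension $L/K$ is Galois, and $L\subseteq K_\ell$. For a suitable
labeling of the tree, $H_\infty\subseteq\Gamma$.
\item Suppose $f$ is not PCF. Over $K(t)$, with transcendental root point $t$,
we have $H_\infty=\Gamma$, and the constant field of the tower is $L$.
\end{enumerate}
\end{thm}

Thus $G_\infty$ is always an extension of $\Gal(L/K)$ by $H_\infty$, and
maximality means that $H_\infty=\Gamma$. For $d=2$ we have $L=K(\xi_1)$. By
\cite[Theorem~1.2]{BD} and a comparison of orders at each level,
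$H_\infty=\Gamma$ then says that $G_\infty\cong M_\ell$ if $L=K$, and that
$G_\infty\cong\widetilde M_\ell$ if $L\neq K$.

Call a list of nonzero elements of a field $F$ \emph{$p$-independent} if it is
linearly independent in the $\FF_p$-vector space $F^\times/F^{\times p}$.
For a prime $p\mid d$, let $\cK_p(y)$ be the list of all
\[ \kappa_n(\omega^i y), \qquad n\geq 1,\quad 0\leq i<d, \]
subject to two restrictions: $n\leq\ell-1$ if $p\nmid e$, and $i<d-d/e$ if
$n=\ell-1$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $f$ have collision type $(d,e,\ell)$.
\begin{enumerate}
\item Suppose $d$ is a power of a prime $p$, and let $1\leq N\leq\infty$.
Then $H_N=\Gamma_N$ if and only if the elements $\kappa_n(x_0)$ with $n\leq N$
are $p$-independent in $L$.
\item Let $d$ be arbitrary, and choose any points $x_1,x_2,\ldots$ with
$f(x_j)=x_{j-1}$. Then $H_\infty=\Gamma$ if and only if the following hold for
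every prime $p\mid d$.
\begin{enumerate}
\item $\kappa_1(x_0)$ is not a $p$-th power in $L$.
\item For each $j\geq 1$, the list $\cK_p(x_j)$ is $p$-independent in $L(x_j)$.
\item If $e=\ell=2$, then for each $j\geq 2$, the concatenation of
$\cK_p(x_j)$ and $\cK_p(\theta/x_j)$ is $p$-independent in $L(x_j)$.
\end{enumerate}
\item Suppose $d$ is not a prime power and $f$ is not PCF. Let $m\geq 1$.
After extending $K$, one can choose $x_0$ with $H_\infty\neq\Gamma$ such that,
for every $p\mid d$, all the $\kappa_n(x_0)$ are $p$-independent in $L$ and
the conditions in \textup{(2)} hold for $j\leq m$.
\end{enumerate}
\end{thm}

The case $d=2$ of part~(1) is the criterion of \cite{BD}, applied over $L$.
Part~(3) shows that the hypothesis on $d$ in part~(1) is necessary, and that
part~(2) cannot be truncated. Over number fields we prove two further theorems,
neither of which assumes any conjecture.

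\begin{thm}\label{thm:open}
Let $K$ be a number field, let $f$ be a non-PCF function of collision type
$(d,e,\ell)$, and let $x_0$ be preperiodic but not periodic. Then
$[\Gamma:H_\infty]<\infty$ if and only if the number of Galois orbits on
$f^{-n}(x_0)$ is bounded as $n\to\infty$.
\end{thm}

\begin{thm}\label{thm:occur}
Let $d,e,\ell\geq 2$ with $e\mid d$.
\begin{enumerate}
\item There are infinitely many pairwise nonconjugate functions $f$ of
collision type $(d,e,\ell)$, each with a number field of definition $K$ and a
point $x_0\in\PP^1(K)$, such that $G_\infty\cong\Gamma_{d,e,\ell}$.
\item The group $\widetilde M_\ell$ is the arboreal Galois group of a function
of collision type $(2,2,\ell)$ over a number field.
\item Both $M_2$ and $\widetilde M_2$ occur in this way over $\QQ$.
\end{enumerate}
\end{thm}

The condition in Theorem~\ref{thm:open} is the eventual stability of Jones and
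Levy \cite{JL}. Preperiodic root points are a known source of unconditional
finite index results; see Han and Tucker \cite{HT} for unicritical
polynomials. We do not prove finite index at general root points, nor that
every non-PCF $f$ over a number field has an algebraic root point with maximal
group. We also give no bound on the degrees of the fields in
Theorem~\ref{thm:occur}(1) and~(2).

Section~\ref{sec:prelim} introduces the functions $\kappa_n$ and the group
$\Gamma$. We prove Theorem~\ref{thm:group} in Section~\ref{sec:group} and
Theorem~\ref{thm:main} in Section~\ref{sec:full}. Section~\ref{sec:nf} contains
the proofs of Theorems~\ref{thm:open} and~\ref{thm:occur}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and the functions $\kappa_n$}
From now on $f$ has collision type $(d,e,\ell)$. We add the following notation.
\begin{tabbing}
\hspace{8mm} \= \hspace{18mm} \= \kill
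\> $r$, $h$: \> the integers $r:=\ell-1$ and $h:=d/e$ \\
\> $a_n$, $b_n$: \> the points $a_n:=f^n(0)$ and $b_n:=f^n(\infty)$ \\
\> $u$: \> the linear fractional function with $u(f(z))=z^d$ \\
\> $\cN g$: \> the norm of a rational function, $(\cN g)(x):=\prod_{f(y)=x}g(y)$
\end{tabbing}
Thus $a_r=\zeta b_r\neq 0,\infty$, and $a_n=b_n$ for $n\geq\ell$. If $f$ is not
PCF, there are no other coincidences among these points, since a coincidence
between different indices would make $a_\ell$ preperiodic. We have
$\divi u=(a_1)-(b_1)$ and $\divi\cN g=f_*\divi g$.

\begin{defin}
For $1\leq n\leq r$, let $\kappa_n:=\cN^{n-1}u$. Define the constant $\lambda$ by
\[ \kappa_r(z)=\lambda\,\frac{z-a_r}{z-b_r}, \]
and fix $\theta$ with $\theta^h=\lambda$. Let
\[ \kappa_\ell:=(-1)^h\lambda^{d(e-1)/2}\,(b_r^d-u), \qquad
\kappa_n:=\cN^{n-\ell}\kappa_\ell \quad\text{for } n>\ell. \]
\end{defin}

The divisor of $\kappa_n$ is $(a_n)-(b_n)$ for $n\leq r$, and
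$(b_n)-(b_{n-r})$ for $n\geq\ell$. Hence $\kappa_n$ is finite and nonzero at
every node of the tree. The radical $\theta$ can really enlarge $L$: when
$\ell=2$, we may take $u=\lambda(z-\zeta)/(z-1)$ with any $\lambda\neq 0$.

The second identity below plays the role of \cite[Lemma~6.3]{BD}.

\begin{lemma}
We have
\begin{align}
\prod_{j=0}^{e-1}\kappa_r(\zeta^j z)&=\lambda^e, \label{eq:rel}\\
\prod_{i=0}^{h-1}(\omega^i z-a_r)^e\cdot
\prod_{i=0}^{d-1}\kappa_r(\omega^i z)^{\lfloor i/h\rfloor}
&=\kappa_\ell(f(z)). \label{eq:resolvent}
\end{align}
\end{lemma}

\begin{proof}
Put $g_j:=z-\zeta^{-j}b_r$. Then $\kappa_r(\zeta^jz)=\lambda g_{j-1}/g_j$,
which gives \eqref{eq:rel}. Since $g_{e-1}=z-a_r$, it also gives
\[ (z-a_r)^e\prod_{j=0}^{e-1}\kappa_r(\zeta^jz)^j
=\lambda^{e(e-1)/2}g_0\cdots g_{e-1}=\lambda^{e(e-1)/2}(z^e-b_r^e). \]
Replace $z$ by $\omega^iz$ and multiply over $0\leq i<h$ to obtain
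\eqref{eq:resolvent}.
\end{proof}

\subsection{The group $\Gamma$}
Let $T$ be the tree of finite words in the alphabet $\ZZ/d\ZZ$, and let $V_n$
be its $n$-th level. Let $W$ be the group of automorphisms of the form
\[ \sigma(yi)=\sigma(y)\,\big(i+s(\sigma,y)\big)
\qquad (y\in T,\ i\in\ZZ/d\ZZ). \]
The function $s(\sigma,\cdot):T\to\ZZ/d\ZZ$ is arbitrary and determines
$\sigma$, and
\[ s(\sigma\tau,y)=s(\sigma,\tau(y))+s(\tau,y). \]

\begin{defin}
A \emph{block} with \emph{base} $x\in T$ is a set
$\{xiw \mid i\in O,\ w\in V_{r-1}\}$, where $O$ is a coset of $h\ZZ/d\ZZ$.
We define
\[ \Gamma=\Gamma_{d,e,\ell}:=\Big\{\sigma\in W \ \Big|\
\sum_{y\in B}s(\sigma,y)=0 \text{ for every block } B\Big\}. \]
\end{defin}

The blocks partition $V_n$ for each $n\geq r$, and $W$ permutes them. Hence
$\Gamma$ is a closed subgroup of $W$, and $\Gamma_r$ is the whole restriction
$W_r$. If $d=2$, the sum over the block with base $x$ is the parity of $\sigma$
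on the nodes $\ell$ levels above $x$. So $\Gamma_{2,2,\ell}$ is the group
$M_\ell$ as defined in \cite{BD}.

The \emph{section} $\sigma|_y$ is defined by $\sigma(yw)=\sigma(y)\,\sigma|_y(w)$.
For a subgroup $H\subseteq\Gamma$, let $H^y\subseteq\Gamma$ be the group of
sections at $y$ of the stabilizer of $y$, and let $H^y_n$ be its image in
$\Gamma_n$. Write $\Gamma(m):=\ker(\Gamma\to\Gamma_m)$.

The values $s(\sigma,y)$ of an element $\sigma\in\Gamma$ may be prescribed
freely at all but one node of each block. It follows that $\Gamma$ is
transitive on every level. Moreover, a block that meets the subtree above $y$
is either a block of that subtree or has a node outside it. Therefore
\begin{equation}\label{eq:fractal}
\Gamma(m)^y=\Gamma \qquad\text{for every } y\in V_m.
\end{equation}

Let $E_n:=\ker(\Gamma_n\to\Gamma_{n-1})$. We write $\sigma\in E_n$ additively as
$\sum_{y\in V_{n-1}}s(\sigma,y)[y]$. Conjugation acts on $E_n$ by permuting the
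symbols $[y]$. The \emph{basic elements} of $E_n$ are the elements $[y]$ if
$n\leq r$, and the elements
\[ [x(i+h)w]-[xiw'] \qquad
(x\in V_{n-\ell},\ i\in\ZZ/d\ZZ,\ w,w'\in V_{r-1}) \]
if $n\geq\ell$. In the latter case we again call $x$ the base.

\begin{lemma}\label{lem:basic}
Let $n\geq 1$.
\begin{enumerate}
\item The basic elements generate $E_n$ and are conjugate in $\Gamma_n$.
If $H\subseteq\Gamma$ and $H^x_r=W_r$, then those with base $x$ are conjugate
under $H$.
\item The group $\Gamma_n^{\ab}$ is killed by $d$. For a prime $p\mid d$, the
dimension of $\Hom(\Gamma_n,\FF_p)$ is at most $n$, and it is also at most $r$
if $p\nmid e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement~(1) is clear for $n\leq r$. For $n\geq\ell$, the basic elements
supported on a block are the edges of a connected graph on that block, so they
generate all vectors on it with sum zero. The group $W_r$ is transitive on the
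pairs $((i+h)w,iw')$, and $\Gamma$ is transitive on bases. This proves~(1).

For $m\leq n$, embed $\Gamma_m$ in $\Gamma_n$ by extending $s(\sigma,\cdot)$ by
zero. Then $\Gamma_n$ is generated by the basic elements of $E_1,\ldots,E_n$.
They have order $d$ and lie in $n$ conjugacy classes. If $m\geq\ell$, some $e$
basic elements of $E_m$ sum to zero, so their common image in $\Gamma_n^{\ab}$
is killed by $e$. This proves~(2).
\end{proof}

\section{Colliding critical points and $\Gamma$}\label{sec:group}

\begin{proof}[Proof of Theorem~\ref{thm:group}(1)]
No node of positive level is $0$ or $\infty$, and the children of a node $y$
are the $d$-th roots of $u(y)$. Choose a child $y^*$ of each node $y$, and give
$\omega^iy^*$ the label $yi$. Whatever the choices, the blocks are the sets
\[ B=f^{-(r-1)}\big(\{y,\zeta y,\ldots,\zeta^{e-1}y\}\big) \]
for $y$ of positive level. Put $\Pi_B:=\prod_{w\in B}w^*$. By \eqref{eq:rel},
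\[ \Pi_B^d=\prod_{w\in B}u(w)=\prod_{j=0}^{e-1}\kappa_r(\zeta^jy)
=\lambda^e=\theta^d. \]
Changing one choice in each block, we arrange that $\Pi_B=\theta$ for all $B$.
We keep this labeling from now on. Any $\sigma\in H_\infty$ fixes $\omega$, so
it lies in $W$. It also fixes $\theta$, while
\[ \sigma(\Pi_B)=\omega^{\sum_{w\in B}s(\sigma,w)}\,\Pi_{\sigma(B)}. \]
Hence $\sigma\in\Gamma$.

The transformation $z\mapsto\omega z$ permutes the $d^2$ nodes of level~$2$, so
it is defined over the separable closure $K^{\mathrm{sep}}$. So are its two
distinct fixed points $\xi_1,\xi_2$. Replacing the coordinate $z$ by $cz$ or by
$1/z$ replaces $\lambda$ by $c^{d^r}\lambda$ or by $(\zeta\lambda)^{-1}$. Thus
$L$ does not depend on our choices, and $L/K$ is Galois.

If $\xi_1,\xi_2$ are $K_\ell$-rational, then so are $\omega$ and $\theta$,
which are a ratio and a product of nodes of level at most $\ell$. It remains to
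rule out an element $\sigma\in\Gal(K^{\mathrm{sep}}/K_\ell)$ that exchanges
$\xi_1$ and $\xi_2$. Given one, rescale $z$ so that a node of level~$1$ is at
$z=1$. Then $z(\sigma P)=1/\sigma(z(P))$ for every point $P$. So $\sigma$
inverts the coordinate of every node of level $1,\ldots,\ell$, and in
particular it inverts $\zeta$. On the other hand, $\sigma(a_r)=1/b_r$ and
$\sigma(b_r)=1/a_r$, so $\sigma$ fixes $\zeta=a_r/b_r$. Therefore $e=2$ and
$\zeta=-1\neq 1$.

Now $\kappa_r(1)$ and $\lambda=\pm\Pi_B^{d/2}$, for a block $B\subseteq V_r$,
are up to sign products of nodes of level $\ell$. So $\sigma$ inverts their
ratio $\rho=(1-a_r)/(1-b_r)$. This contradicts
\[ \sigma(\rho)=\frac{1-1/b_r}{1-1/a_r}=\frac{a_r}{b_r}\,\rho^{-1}=-\rho^{-1}.
\qedhere \]
\end{proof}

We write $H$ for $H_\infty$. For a node $y$, the group $H^y$ is the arboreal
Galois group of $f$ over $L(y)$ with root point $y$.

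Let $v$ be a discrete valuation of $L$ with value group $\ZZ$, extended to an
algebraic closure. Call $v$ \emph{good} if $v(d)=0$ and $u\in\PGL_2(\cO_v)$.
For points $P=[X:Y]$ and $Q=[X':Y']$ with coprime $v$-integral coordinates, put
$i_v(P,Q):=v(XY'-X'Y)$. We write $P\equiv Q$ if $i_v(P,Q)>0$.

\begin{lemma}\label{lem:inertia}
Let $v$ be good, let $n\geq 1$, and suppose $\nu:=i_v(x_0,a_n)>0$. Suppose that
$x_0\not\equiv a_j,b_j$ for $1\leq j<n$, and that $x_0\not\equiv b_n$ if
$n\leq r$. Then for $0\leq j<n$ there is a unique node $y_j\in V_j$ with
$y_j\equiv a_{n-j}$, and $i_v(y_j,a_{n-j})=\nu$. Moreover, $H_n$ contains
$\nu\beta$ for a basic element $\beta\in E_n$ whose first term is $[y_{n-1}]$.
\end{lemma}

\begin{proof}
For $j<n$, the reduction of $f^j$ is unramified above the reduction of $x_0$.
So $V_j$ reduces bijectively to the fiber, and $v$ is unramified in $L_{n-1}$.
On each residue class other than those of $0$ and $\infty$, the map $f$
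preserves $i_v$. This proves the first assertion.

If $n\leq r$, no node of $V_{n-1}$ is congruent to $b_1$; put
$\beta:=[y_{n-1}]$. If $n\geq\ell$, we likewise obtain nodes $y'_j\in V_j$ with
$i_v(y'_j,b_{n-j})=\nu$. The nodes $y_{n-r}$ and $\zeta y'_{n-r}$ are both
congruent to $a_r$, so they are equal. Hence $\beta:=[y_{n-1}]-[y'_{n-1}]$ is
basic.

Let $\pi\in L$ be a uniformizer. Choose an inertia element $\sigma$ that
multiplies $\pi^{1/d}$ by $\omega$. It fixes $L_{n-1}$ and the $d$-th roots of
its units. For $y\in V_{n-1}$, it follows that
\[ s(\sigma,y)=v(u(y))=i_v(y,a_1)-i_v(y,b_1) \pmod d. \]
Thus $\sigma$ acts as $\nu\beta$.
\end{proof}

\begin{cor}\label{cor:inertia}
Suppose that for every $n\geq 1$ and every prime $p\mid d$, some valuation
satisfies the hypotheses of Lemma~\ref{lem:inertia} with $p\nmid\nu$. Then
$H=\Gamma$.
\end{cor}

\begin{proof}
If $H_{n-1}=\Gamma_{n-1}$, then by Lemma~\ref{lem:basic}(1), $H_n$ contains
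$\nu\beta$ for every basic $\beta\in E_n$ and each of the given integers $\nu$.
These integers generate $\ZZ/d\ZZ$, so $H_n\supseteq E_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:group}(2)]
Over $\overline K(t)$, the place $t=a_n$ satisfies Lemma~\ref{lem:inertia} with
$\nu=1$. So the Galois group over $\overline K(t)$ is $\Gamma$. By part~(1) it
equals the group over $L(t)$, and both assertions follow.
\end{proof}

\section{Attaining the full group}\label{sec:full}

\subsection{Prime power degree}
Let $p\mid d$ be prime. Call an index $n\geq 1$ \emph{relevant} if $n\leq r$ or
$p\mid e$. The \emph{Kummer character} of $c\in L^\times$ is the $\FF_p$-valued
character $\chi$ defined by $\sigma(c^{1/p})=\omega^{\chi(\sigma)d/p}c^{1/p}$.
We also use the surjective homomorphism
\[ \psi:\Gamma_r\to\ZZ/d\ZZ, \qquad
\psi(\sigma):=\sum_{y\in V_{r-1}}s(\sigma,y). \]

\begin{lemma}\label{lem:kummer}
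Let $d$ be arbitrary, and let $p\mid d$ be prime.
\begin{enumerate}
\item If $n$ is relevant, then $\kappa_n(x_0)$ is a $p$-th power in $L_n$. On
$H_n\cap E_n$, its Kummer character agrees with a homomorphism
$\chi_n:E_n\to\FF_p$ that sends every basic element to $1$.
\item The Kummer character of $\kappa_r(x_0)$ is $\psi$ modulo $p$.
\item If $H_n=\Gamma_n$, then the Kummer characters of the $\kappa_m(x_0)$, for
relevant $m\leq n$, form a basis of $\Hom(\Gamma_n,\FF_p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $n\leq r$ we have $\kappa_n(x_0)=\big(\prod_{y\in V_{n-1}}y^*\big)^d$. This
gives~(2), and it gives~(1) with $\chi_n$ the sum of the coordinates.

Let $n\geq\ell$ and $p\mid e$. For $y=xiw\in V_{n-1}$, with $x\in V_{n-\ell}$
and $0\leq i<d$, put $j(y):=\lfloor i/h\rfloor$. Evaluate \eqref{eq:resolvent}
at $z=x^*$ and multiply over $x\in V_{n-\ell}$. We get
\[ \kappa_n(x_0)=c^e\prod_{y\in V_{n-1}}(y^*)^{d\,j(y)}
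\qquad\text{with } c\in L_{n-1}^\times. \]
So~(1) holds with $\chi_n(\sigma):=\sum_y j(y)s(\sigma,y)$, because this sum is
$1$ modulo $e$ on basic elements. The characters in~(3) are independent by~(1),
and they span by Lemma~\ref{lem:basic}(2).
\end{proof}

The next argument is of the Frattini type used in \cite{Stoll,BD,BGJT}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Every index is relevant, so necessity follows from Lemma~\ref{lem:kummer}(3).
For sufficiency, let $n\leq N$ and assume $H_{n-1}=\Gamma_{n-1}$. Then
$H_n\cap E_n$ is normal in the $p$-group $\Gamma_n$. If it is not all of $E_n$,
it is killed by a nonzero conjugation-invariant homomorphism $E_n\to\FF_p$. By
Lemma~\ref{lem:basic}(1), this homomorphism is a multiple of $\chi_n$. Hence
$\kappa_n(x_0)$ is a $p$-th power in $L_{n-1}$. By Lemma~\ref{lem:kummer}(3),
it then lies in the span of $\kappa_1(x_0),\ldots,\kappa_{n-1}(x_0)$ modulo
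$L^{\times p}$, contrary to hypothesis.
\end{proof}

\subsection{Arbitrary degree}
We need a standard consequence of Goursat's lemma.

\begin{lemma}\label{lem:goursat}
Let $J$ be a subgroup of a finite product of finite solvable groups. If $J$
surjects onto each factor and onto the abelianization of the product, then $J$
is the whole product.
\end{lemma}

\begin{proof}
By induction we may assume there are two factors. Then $J$ is their fiber
product over a common quotient $Q$, and the cokernel of the map from $J$ to the
abelianization of the product is $Q^{\ab}$. So $Q$ is solvable and perfect,
hence trivial.
\end{proof}

Let $D_n:=\ker(\Gamma_n\to\Gamma_1)$ and $P:=\Gamma_{n-1}$. Taking sections at
level~$1$ embeds $D_n$ in $P^d$, and
\[ D_n=\prod_O D_{n,O}, \]
where $O$ runs over the $h$ cosets of $h\ZZ/d\ZZ$. Here $D_{n,O}=P^O$ if
$n\leq r$, and
\[ D_{n,O}=\Big\{(\sigma_i)\in P^O \ \Big|\ \sum_{i\in O}\psi(\sigma_i)=0\Big\}
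\qquad\text{if } n\geq\ell. \]

\begin{lemma}\label{lem:extend}
The commutator subgroup of $D_{n,O}$ is $[P,P]^O$. Every homomorphism
$D_n\to\FF_p$ extends to $P^d$.
\end{lemma}

\begin{proof}
We may assume $n\geq\ell$. The group $D_{n,O}$ contains $(\ker\psi)^O$ and
surjects onto each factor, so its commutator subgroup contains
$[\ker\psi,P]^O$. Since $P/\ker\psi$ is cyclic, $[\ker\psi,P]=[P,P]$. We obtain
an exact sequence of $\ZZ/d\ZZ$-modules
\[ 0\to D_n^{\ab}\to(P^{\ab})^d\to(\ZZ/d\ZZ)^h\to 0, \]
which splits because its last term is free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
If $e=\ell=2$, then \eqref{eq:rel} reads $u(y)u(-y)=\theta^d$. So for $j\geq 2$
the point $\theta/x_j$ is a child of $-x_{j-1}$. Thus the lists in~(b) and~(c)
always consist of values at nodes of level~$j$. Note that they omit $\kappa_r$
at exactly one node of each set $\{y,\zeta y,\ldots,\zeta^{e-1}y\}$ involved.

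\medskip\noindent\textbf{Necessity.}
Assume $H=\Gamma$. Condition~(a) follows from Lemma~\ref{lem:kummer}(3).
Consider a nontrivial product of listed elements at level $j$, with exponents
in $\{1,\ldots,p-1\}$. Let $\kappa_n(y)$ be a factor with $n$ maximal. We seek
$\sigma\in E_{j+n}$ whose section at $y$ is basic, and whose section is trivial
at every other node at which $\kappa_n$ is listed.

If $n\geq\ell$, take a basic element supported above $y$. If $n\leq r$, choose
$w\in V_{j+n-1}$ in the subtree rooted at $y$. If $w$ lies in no block, take
$[w]$. Otherwise take $[w]-[w']$, with $w'$ in the same block, chosen as
follows. If $n=r$, choose it in the subtree rooted at the omitted node
$\zeta^iy$. If $n<r$, then case~(c) does not arise and the base of the block
has level at most $j-2$, so we can choose $w'$ not above $x_{j-1}$.

By Lemma~\ref{lem:kummer}(1), $\sigma$ moves a $p$-th root of $\kappa_n(y)$ and
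fixes the $p$-th roots of all the other factors. Since $\sigma$ fixes $L(x_j)$,
the product is not a $p$-th power there.

\medskip\noindent\textbf{Sufficiency.}
For all $j\geq 0$ and $p\mid d$, the element $u(x_j)=\kappa_1(x_j)$ is not a
$p$-th power in $L(x_j)$. So $[L(x_{j+1}):L(x_j)]=d$, and $H$ is transitive on
every level. By Galois conjugation, the hypotheses hold with $x_j$ replaced by
any node of level $j$. We show by induction on $n$ that $H^x_n=\Gamma_n$ for
every node $x$. The case $n=1$ has just been proved.

\medskip\noindent\textbf{Claim.}
\emph{Suppose $H^y_{n-1}=\Gamma_{n-1}$ for all nodes $y$. Let $Y$ be the set of
children of one node, and put $k=1$; or, if $e=\ell=2$, let $Y$ be the set of
children of two sibling nodes $\pm y$, and put $k=2$. Let $F:=L(Y)$. Then
\[ J:=\Gal\big(F(f^{-(n-1)}(Y))/F\big)\subseteq D_n^k \]
surjects onto $(D_n^k)^{\ab}$.}

\medskip
Indeed, let $\chi:D_n^k\to\FF_p$ be a homomorphism that kills $J$, where
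$p\mid d$. By Lemma~\ref{lem:extend}, it extends to $P^Y$. We have $F=L(y)$ for
every $y\in Y$. So by Lemma~\ref{lem:kummer}(3), the extension is a linear
combination of the Kummer characters of the $\kappa_m(y)$, for $y\in Y$ and
relevant $m<n$, each viewed on its own factor $P$. If $n\geq\ell$, then by
Lemma~\ref{lem:kummer}(2) the characters of
$\kappa_r(y),\ldots,\kappa_r(\zeta^{e-1}y)$ sum to zero on $D_n^k$. Thus we may
assume that only listed elements occur. Since $\chi$ kills $J$, the
corresponding product is a $p$-th power in $F$. By~(b) or~(c), all coefficients
vanish. This proves the claim.

Now let $n\geq 2$, assume the result for smaller $n$, and apply the claim to
the children of a node $x$. We must show that $J=D_n$. By induction, $J$
surjects onto each factor $P$. If $n\leq r$, Lemma~\ref{lem:goursat} finishes
the proof. If $n\geq\ell$, the same lemma reduces us to showing that the image
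$J_O$ of $J$ in $D_{n,O}$ is all of $D_{n,O}$. The claim and
Lemma~\ref{lem:extend} give
\begin{equation}\label{eq:JO}
J_O\cdot[P,P]^O=D_{n,O}.
\end{equation}
So it suffices to prove that $J_O\supseteq[P,P]^O$.

\medskip\noindent\textbf{Case 1: $e\geq 3$.}
The group $D_{n,O}$ surjects onto the product of any $e-1$ factors. By
\eqref{eq:JO} and Lemma~\ref{lem:goursat}, so does $J_O$. Given $i\in O$ and
$\sigma,\tau\in P$, choose $i',i''\in O$ with $i,i',i''$ distinct. Then $J_O$
has an element supported on $\{i,i'\}$ with $i$-th entry $\sigma$, and one
supported on $\{i,i''\}$ with $i$-th entry $\tau$. Their commutator is
$[\sigma,\tau]$ in the $i$-th factor and trivial elsewhere.

\medskip\noindent\textbf{Case 2: $e=2$ and $r\geq 2$.}
Here $J_O$ is the fiber product of two surjections $\pi_1,\pi_2:P\to Q$, and we
must show that $Q$ is abelian. By \eqref{eq:JO}, we have
$Q^{\ab}\cong P^2/D_{n,O}\cong\ZZ/d\ZZ$ and $(\ker\pi_1)[P,P]=\ker\psi$. If
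$d=2$, then $Q$ is a $2$-group with cyclic abelianization, so it is cyclic.

Suppose $d>2$. Since $r\geq 2$, the group $\ker\psi$ surjects onto the abelian
group $\Gamma_1$. Hence some $\sigma\in\ker\pi_1$ acts as a $d$-cycle on $V_1$.
Conjugation by $\sigma$ permutes the $h\geq 2$ subgroups $D_{n-1,O'}$ of $P$
transitively, so they all have the same image under $\pi_1$. They commute with
one another, so this image is abelian. Together with $\sigma$ they generate
$P$, so this image is $Q$.

\medskip\noindent\textbf{Case 3: $e=2$ and $r=1$.}
Now $\psi$ is the restriction $P\to\Gamma_1$, with kernel $D_{n-1}$, and $O$
corresponds to two nodes $\pm y$. Put $J':=J_O\cap D_{n-1}^2$. If one entry of
an element of $J_O$ lies in $D_{n-1}$, then so does the other. Hence $J'$
surjects onto both factors $D_{n-1}$. Moreover, $J'$ is the group of the claim
for the children of $\pm y$, with $n-1$ in place of $n$. By the claim and
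Lemma~\ref{lem:goursat}, $J'=D_{n-1}^2\supseteq[P,P]^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
Let $\sigma\in\Gamma$ have $s(\sigma,\cdot)$ equal to $1$ at the root and $0$
elsewhere. Choose distinct primes $p,p'\mid d$ with $p$ odd, and a basic element
$\beta\in E_2$. The elements $(d/p)\beta$ and $\sigma^{d/p'}$ of $\Gamma_2$
have coprime orders and do not commute. So $\Gamma_2$ is not nilpotent.

For $\tau\in\Gamma(r)$, let $\tilde\tau\in\Gamma$ act as $\tau$ above the node
$0$ and trivially elsewhere. Then $\tilde\tau\sigma\tilde\tau^{-1}\sigma^{-1}$
fixes the node $0$ and has section $\tau$ there. By \eqref{eq:fractal}, it
follows that $\Gamma_2$ is a subquotient of the closed commutator subgroup of
$\Gamma$. By \eqref{eq:fractal} again, it is a subquotient of the closed
commutator subgroup $\Delta$ of $\Gamma(m)$. The Frattini subgroup of a
profinite group is pronilpotent, so that of $\Gamma$ does not contain $\Delta$.
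Hence $U\Delta=\Gamma$ for some proper open subgroup $U$.

Take the tower over $L(t)$ with root point $t$, whose group is $\Gamma$ by
Theorem~\ref{thm:group}(2). Let $K'$ and $A$ be the fixed fields of $U$ and
$\Delta$. Over $K'$, the arboreal Galois group is $U\neq\Gamma$. However, $K'$
and $A$ are linearly disjoint over $L(t)$, and $A$ contains $x_m$ and the
$p$-th roots of all the elements tested in part~(2) for $j\leq m$. Those tests
hold over $L(t)$, so they hold over $K'$. Finally, the $\kappa_n(t)$ are
$p$-independent in $L(t)$, as their divisors show. They remain so in $K'$,
which contains no nontrivial abelian extension of $L(t)$.
\end{proof}

\section{Number fields}\label{sec:nf}

\subsection{Preperiodic root points}

\begin{proof}[Proof of Theorem~\ref{thm:open}]
The critical points have infinite orbits, so $x_0$ is not postcritical. Since
$L/K$ is finite, we may count orbits of $H$ instead of $G_\infty$. There are at
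most $[\Gamma:H]$ of them on each level, which proves one implication.

Conversely, choose $m$ such that the number of $H$-orbits on $V_n$ is constant
for $n\geq m$. Then the stabilizer of any $y\in V_m$ is transitive on each
level above $y$. Let $S$ be a finite set of places of $L_m$, containing the
archimedean ones, such that $\cO_S$ is a principal ideal domain, every
$v\notin S$ is good, and $x_0\not\equiv f^i(x_0)$ for all $i\geq 1$ and
$v\notin S$. The last condition can be met because $x_0$ has a finite orbit and
is not periodic.

Fix $y\in V_m$ and a prime $p\mid d$. There is a binary form $\Phi$ over
$\cO_S$ of degree $d^3$, with simple zeros at the points of $f^{-3}(y)$, such
that
\[ v(\Phi(X,Y))=i_v\big(y,f^3([X:Y])\big) \]
for all $v\notin S$ and coprime $X,Y\in\cO_S$. Suppose that $p$ divides
$i_v(y,a_{n-m})$ for every $v\notin S$. Since $p\mid d^3$, the point
$a_{n-m-3}$ then lifts to an $L_m$-point of a curve $cw^p=\Phi(z,1)$, where $c$
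runs through representatives of the finite group
$\cO_S^\times/\cO_S^{\times p}$. These curves have genus
$(p-1)(d^3-2)/2\geq 3$, so they have finitely many $L_m$-points by Faltings's
theorem \cite{Faltings}. Thus for all large $n$ there is some $v\notin S$ with
$p\nmid i_v(y,a_{n-m})$.

For such $v$ we have $x_0\equiv a_n=b_n$. A congruence $x_0\equiv a_j$ or
$x_0\equiv b_j$ with $j<n$ would give $f^{n-j}(x_0)\equiv x_0$. So
Lemma~\ref{lem:inertia} applies over $L_m$, with $y_m=y$. Conjugating by $H$,
we find $n_0\geq m+\ell$ with the following property.
\begin{itemize}
\item[$(*)$] For all $n\geq n_0$, $w\in V_{n-1}$ and $p\mid d$, the group $H_n$
contains $\nu([w]-[w'])$ for some basic element $[w]-[w']$ and some $\nu$ prime
to $p$.
\end{itemize}
Let $x\in V_j$ with $j\geq n_0$, and let $1\leq i\leq r$. Apply $(*)$ with
$n=j+i$ and $w=xw_0$, for any $w_0\in V_{i-1}$. The node $w'$ is not in the
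subtree rooted at $x$, so $H^x_i$ contains $\nu[w_0]$. Varying $p$ and $w_0$
gives $H^x_i\supseteq E_i$. Hence $H^x_r=W_r$. By $(*)$ and
Lemma~\ref{lem:basic}(1), we conclude that $H_n\supseteq E_n$ for all
$n\geq n_0+\ell$. So $[\Gamma_n:H_n]$ is eventually constant.
\end{proof}

A closed subgroup of finite index in $\Gamma$ contains some $\Gamma(m)$. Thus
\eqref{eq:fractal} yields the following.

\begin{cor}\label{cor:climb}
If the equivalent conditions of Theorem~\ref{thm:open} hold, then $H^y=\Gamma$
for every node $y$ of sufficiently high level.
\end{cor}

\subsection{Transitive trees}\label{ssec:trans}
Fix $(d,e,\ell)\neq(2,2,2)$ and a primitive $d$-th root of unity
$\omega\in\overline\QQ$, and put $\zeta:=\omega^h$. For distinct $a,b\neq 1$,
let $f_{a,b}$ be the bicritical function with
\begin{equation}\label{eq:uab}
u(x)=\frac{(1-b)(x-a)}{(1-a)(x-b)}=1+\frac{(a-b)(x-1)}{(1-a)(x-b)}.
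\end{equation}
It sends $0,\infty,1$ to $a,b,1$. We use the root point $x_0=\omega$, which
maps to the fixed point~$1$.

Choose a number field $k\ni\omega$ with, for each prime $p\mid d$, a place $v$
above $p$ whose ramification index is even and sufficiently large in terms of
$d$. In this subsection we normalize $v(p)=1$ and write
$v(k_v^\times)=\eps\ZZ$. Let $q$ be the largest power of $p$ dividing $d$, and
put $c:=1/\varphi(q)$. Then $qc=p/(p-1)$, and $(q-1)c\geq 1$, and
$v(\omega-1)\leq c$.

\begin{defin}
A point $(a,b)\in k_v^2$ is \emph{admissible} if there is some
$\gamma\in\eps\ZZ$ with $0<\gamma<(q-1)c$ such that
\begin{enumerate}
\item $v(u(x)-1)=\gamma+v(x-1)$ for all $x\in\overline{k_v}$ with
$v(x-1)\geq\gamma/q$;
\item $v(u(\omega)-1)$ lies in $[\gamma,qc)$ but not in $p\eps\ZZ$.
\end{enumerate}
\end{defin}

\begin{lemma}\label{lem:stable}
Let $F=k(a,b)$ be a number field, with $f_{a,b}$ not PCF and of collision type
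$(d,e,\ell)$. Suppose that for each $p\mid d$, some $k$-embedding $F\to k_v$
makes $(a,b)$ admissible. Then $\Gal(\overline F/F)$ is transitive on
$f_{a,b}^{-n}(\omega)$ for every $n$.
\end{lemma}

\begin{proof}
Fix $p$. We construct a backward orbit $x_0=\omega,x_1,\ldots$ in
$\overline{k_v}$ such that $t_j:=v(u(x_j)-1)$ lies in $[\gamma,qc)$ but not in
$pA_j$, where $A_j$ is the value group of $k_v(x_j)$. Given $x_j$, let
$x_{j+1}$ be a $d$-th root of $u(x_j)$ that is congruent to $1$. Recall that if
$0<v(y^p-1)<p/(p-1)$, then $v(y^p-1)=p\,v(y-1)$. Hence $v(x_{j+1}-1)=t_j/q$,
and
\[ t_{j+1}=\gamma+t_j/q\in[\gamma,qc). \]
The degree of $k_v(x_{j+1})/k_v(x_j)$ divides $d$, so $dA_{j+1}\subseteq A_j$.
If $t_{j+1}\in pA_{j+1}$, then $d\gamma+(d/q)t_j\in pA_j$, and so
$t_j\in pA_j$, a contradiction. This completes the construction.

By the fact just recalled, $u(x_j)$ is not a $p$-th power in $k_v(x_j)$. Now
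suppose that level $j$ is a single Galois orbit over $F$. Then for every node
$y$ of that level and every $p\mid d$, the element $u(y)$ is not a $p$-th power
in $F(y)$. Since $\omega\in F$, the polynomial $z^d-u(y)$ is irreducible over
$F(y)$. So level $j+1$ is a single orbit too.
\end{proof}

\begin{lemma}\label{lem:curve}
There is a geometrically irreducible curve $C$ over $k$ in the $(a,b)$-plane
such that $f_{a,b}$ is defined and $a_r=\zeta b_r\neq\infty$ at its generic
point, and such that for each $p\mid d$, the admissible points contain a
nonempty open subset of the smooth part of $C(k_v)$.
\end{lemma}

\begin{proof}
Put $\tau:=a-b$. By \eqref{eq:uab}, a point is admissible with
$\gamma=v(\tau)$ provided that
\begin{equation}\label{eq:adm}
v(a),v(b)>0, \qquad \gamma<(q-1)c, \qquad \gamma+v(\omega-1)\notin p\eps\ZZ.
\end{equation}
The last condition holds for one of any two consecutive values
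$\gamma\in\eps\ZZ$.

Suppose $r\geq 2$. Write $a=\tau s$ and $b=\tau(s-1)$, and let
$R:=\ZZ[\zeta][s][[\tau]]$. We have
\[ f_{a,b}(z)=a+\tau\,\frac{\rho z^d}{1-\rho z^d}, \qquad\text{where }
\rho:=\frac{1-a}{1-b}\in R. \]
Hence $a_n,b_n\in\tau s+\tau^{d+1}R$ for $n\geq 2$, and the equation
$a_r=\zeta b_r$ takes the form
\[ s=\frac{\tau^d}{1-\zeta}\,\Psi(\tau,s) \qquad\text{with } \Psi\in R. \]
Iterating from $s=0$ gives a solution $s(\tau)$ that is a power series in
$\tau$ and $\tau^d/(1-\zeta)$, with coefficients in $\ZZ[\zeta]$ and no
constant term. Let $C$ be the Zariski closure of the resulting point
$(a,b)\in k((\tau))^2$. It is a curve whose function field embeds in
$k((\tau))$, so it is geometrically irreducible. Since $v(1-\zeta)\leq 1$, the
series converges whenever $v(\tau)>1/2$, and it then gives a point of $C$ with
$v(a),v(b)>0$. Choose $\gamma\in(1/2,1)$ satisfying \eqref{eq:adm}, and let
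$\tau$ range over the elements of $k_v$ of valuation $\gamma$.

Suppose $r=1$, and let $C$ be the line $a=\zeta b$. On it, $v(a),v(b)>0$ as
soon as $v(\tau)>v(1-\zeta)$. We have $v(1-\zeta)<(q-1)c$ unless $q=2$ and
$\zeta=-1$, so outside that case \eqref{eq:adm} can be met. In that case $d>2$
by assumption, so $v(\omega-1)=0$. Take any $a=-b$ with $v(a-1)=\eps$. Then
\eqref{eq:uab} shows that $(a,b)$ is admissible, with $\gamma=1-2\eps$ and
$v(u(\omega)-1)=1-\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:occur}(1) for $(d,e,\ell)\neq(2,2,2)$]
Let $\phi\in k(C)$ be any nonconstant function. For each $p\mid d$, its values
at admissible points contain a nonempty open set $U_v\subseteq k_v$. By weak
approximation, there are $\phi_1\in k$ and $N\geq 1$ with
$\phi_1+d^N\ZZ\subseteq U_v$ for all these $v$. By Hilbert's irreducibility
theorem, there are infinitely many $\phi_0\in\phi_1+d^N\ZZ$ for which the fiber
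$\phi^{-1}(\phi_0)$ is a single Galois orbit over $k$. Choose a point $(a,b)$
in each such fiber, and put $F:=k(a,b)$. The fiber contains an admissible point
over each $k_v$, so $F$ has the embeddings required in Lemma~\ref{lem:stable}.

The fields $F$ have bounded degree, and a conjugacy class contains at most
$2(d+1)$ of the functions $f_{a,b}$. By \cite[Theorem~1.1]{BIJL}, the PCF
classes of degree $d$ other than flexible Latt\`es maps form a set of bounded
height in moduli space. Flexible Latt\`es maps are not bicritical. So after
discarding finitely many points, $f_{a,b}$ is not PCF and
$a_r=\zeta b_r\neq\infty$. Also $b_r\neq 0$, since $a_r=b_r=0$ would make
$f_{a,b}$ PCF. Thus $f_{a,b}$ has collision type $(d,e,\ell)$.

By Lemma~\ref{lem:stable} and Corollary~\ref{cor:climb}, some iterated
preimage $y$ of $\omega$ has $H^y=\Gamma$. Take $L(y)$ as the base field and
$y$ as the root point.
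\end{proof}

\subsection{The groups $\widetilde M_\ell$ for $\ell\geq 3$}
Let $d=2$ and $r\geq 2$. Conjugation by $z\mapsto(1+z)/(1-z)$ carries $f_{a,b}$
to
\[ g(z)=\mu\Big(z+\eta+\frac1z\Big), \qquad
\mu=\frac{a-b}{2(1-a)(1-b)}, \qquad \eta=\frac{2(1-ab)}{a-b}. \]
The critical points become $\pm 1$, and the root point $-1$ becomes $0$. The
change from $(a,b)$ to $(\mu,\eta)$ is birational. The equation $a_r=-b_r$
becomes $\Omega=1$, where $\Omega(\mu,\eta):=g^r(1)\,g^r(-1)$. Conjugating by
$z\mapsto -z$ shows that $\Omega$ is even in $\eta$.

We use the transversality theorem of Buff and Epstein \cite{BE} (see also
\cite{LSvS}) in the following form. Let $g_0$ be a complex quadratic rational
function with no postcritical critical point, such that $g_0^N$ maps both
critical points to a repelling fixed point. Then a first-order deformation of
$g_0$ that preserves these two relations is tangent to the conjugacy class of
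$g_0$.

\begin{lemma}\label{lem:symmetric}
The curve $C$ of Lemma~\ref{lem:curve} is stable under
$(\mu,\eta)\mapsto(\mu,-\eta)$.
\end{lemma}

\begin{proof}
The function $\eta$ has a pole on the branch $\tau=0$, so it is nonconstant on
$C$. Hence the closure of $C$ in $\PP^1\times\PP^1$ contains a point
$(\mu_0,0)$.

By induction on $n\geq 1$, the functions $g^n(\pm1)/\mu^n$ are regular at
$(\infty,0)$, with values $\pm 2$. So $\Omega(\infty,0)=\infty$. In the local
ring at $(0,0)$, the functions $g^n(\pm 1)$ are units for even $n$ and $\mu$
times units for odd $n$, and these units take opposite rational values. So
$\Omega(0,0)\leq 0$. Therefore $\mu_0\neq 0,\infty$.

The function $g_0$ with parameters $(\mu_0,0)$ is odd. Thus $\Omega$ is a
morphism to $\PP^1$ near $(\mu_0,0)$, with value $-g_0^r(1)^2$ there. This
value is $1$, so $g_0^r(1)=\pm i$. For $\eta=0$ and every $\mu$, the function
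$g$ maps $\pm i$ to $0$, and $0$ to the fixed point $\infty$. No critical point
of $g_0$ is postcritical, since by oddness it would then be periodic. As $g_0$
is PCF, it follows that $\infty$ is repelling.

If $\partial g^r(1)/\partial\mu$ vanished at $(\mu_0,0)$, then varying $\mu$
would preserve both relations $g^{r+2}(\pm1)=\infty$ to first order. This
contradicts transversality, because varying $\mu$ changes the multiplier
$1/\mu$ of $\infty$ to first order. So $\partial\Omega/\partial\mu\neq 0$, and
the curve $\Omega=1$ is smooth at $(\mu_0,0)$. Both $C$ and its mirror image
are components of that curve through this point, so they coincide.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:occur}(2) for $\ell\geq 3$]
Run the proof of part~(1) with $\phi=\eta^2$ and $\phi_0\neq 0$. By
Lemma~\ref{lem:symmetric}, the points $(\mu,\pm\eta)$ lie in the same fiber, so
they are conjugate over $k$. Hence $F=k(\mu,\eta)$ is quadratic over
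$K:=k(\mu)$. The function
\[ g(\eta z)/\eta=\mu\Big(z+1+\frac{1}{\phi_0z}\Big) \]
and the root point $0$ are defined over $K$. The critical points are
$\pm1/\eta$, so $L=F$. Choose a node $y$, of level $m$ say, with $H^y=\Gamma$.
By Lemma~\ref{lem:stable}, $[L(y):K]=2^{m+1}$, whereas $[K(y):K]\leq 2^m$. So
the critical points are not rational over $K(y)$. The arboreal Galois group
over $K(y)$ with root point $y$ is therefore $\widetilde M_\ell$.
\end{proof}

\subsection{The groups $M_2$ and $\widetilde M_2$ over $\QQ$}
The next two propositions complete the proof of Theorem~\ref{thm:occur}.

\begin{prop}
Let $\alpha$ be a positive multiple of $4$, and put $A:=\alpha^2(\alpha+1)$ and
$B:=\alpha-1$. Over $\QQ$, the pair
\[ f(z)=\frac{A+Bz^2}{A-Bz^2}, \qquad x_0=\frac{\alpha(\alpha+1)}{B} \]
has $G_\infty\cong M_2$. These functions lie in infinitely many conjugacy
classes.
\end{prop}

\begin{proof}
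We have $a_1=1=-b_1$ and $x_0\mapsto-\alpha\mapsto\alpha\mapsto\alpha$. The
multiplier at $\alpha$ is $\alpha-1/\alpha$, which proves the last assertion.
A prime not dividing $AB$ is good, and $x_0$ is not periodic modulo such a
prime, because $x_0-\alpha=2\alpha/B$ and $x_0+\alpha=2\alpha^2/B$.

Write $a_n=X_n/Y_n$, where $X_1=Y_1=1$ and
\[ X_{n+1}=AY_n^2+BX_n^2, \qquad Y_{n+1}=AY_n^2-BX_n^2. \]
Since $A$ and $B$ are coprime and $A$ is even, $X_n$ and $Y_n$ are prime to
$AB$ and to each other. The function $f$ is increasing on $[0,\alpha]$, so
$1\leq a_n<\alpha<x_0$ and $Y_n>0$. Thus
\[ Z_n:=\alpha(\alpha+1)Y_n-BX_n=BY_n(x_0-a_n) \]
is a positive integer prime to $AB$. It is not a square, since
$Z_1=\alpha^2+1$ and $Z_n\equiv 3\pmod 4$ for $n\geq 2$. Take a prime dividing
$Z_n$ to an odd power. As $x_0$ is not periodic modulo this prime, and
$a_1\not\equiv b_1$, it satisfies the hypotheses of Lemma~\ref{lem:inertia}.
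Now apply Corollary~\ref{cor:inertia}.
\end{proof}

For $\widetilde M_2$ we verify the criterion of Theorem~\ref{thm:main}(1)
directly. We use primes modulo which the critical orbit lands on a fixed point,
a device that goes back to Odoni \cite{Odoni} and Stoll \cite{Stoll}; see also
\cite{GJ}.

\begin{prop}
Over $\QQ$, the pair $f(w)=w+5+5/w$, $x_0=-315/313$ has
$G_\infty\cong\widetilde M_2$.
\end{prop}

\begin{proof}
The critical points are $\pm\sqrt5$, so $L=\QQ(\sqrt5)$. In the coordinate $w$,
the postcritical points are
\[ a_1=5+2\sqrt5, \qquad b_1=5-2\sqrt5, \qquad a_2=b_2=15, \qquad
b_3=61/3, \qquad\ldots, \]
and they are all positive. Suppose that a nonempty product of distinct
$\kappa_n(x_0)$ is a square in $L$. We derive a contradiction.

\medskip\noindent\textbf{Step 1.}
In the coordinate $z=(w-\sqrt5)/(w+\sqrt5)$, the critical values are the units
$\pm(\sqrt5-1)/2$, and $\lambda=2+\sqrt5$ is a unit. So at any finite place
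$v\nmid 10$, both $\kappa_1$ and $\kappa_2$ lie in $\PGL_2(\cO_v)$. Taking
norms, we find for all $n$ that
\[ v(\kappa_n(x_0))=i_v(x_0,P)-i_v(x_0,Q), \qquad\text{where }
\divi\kappa_n=(P)-(Q). \]
Now
\[ 313^2(x_0-a_1)(x_0-b_1)=2^2\cdot5\cdot61\cdot1291, \qquad
313(b_2-x_0)=2\cdot3\cdot5\cdot167. \]
Modulo $61$ we have $x_0\equiv 14$ and $\{a_1,b_1\}\equiv\{14,57\}$, and the
orbit continues $15,0,\infty,\infty,\ldots$. So $x_0$ meets only $a_1$ at one
place above $61$, and only $b_1$ at the other. Modulo $3$, the critical values
are units and the orbit continues $0,\infty,\infty,\ldots$, so $x_0$ meets only
$b_2$. Each time the multiplicity is~$1$. These three places show in turn that
$\kappa_1$, $\kappa_2$ and $\kappa_3$ do not occur in the product.

\medskip\noindent\textbf{Step 2.}
Let $F(X,Y):=(X^2+5XY+5Y^2,\,XY)$. Put $(X_3,Y_3):=(61,3)=\frac15F(15,1)$ and
$(X_{n+1},Y_{n+1}):=F(X_n,Y_n)$, so that $b_n=X_n/Y_n$. The norm of the
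function $X-Yw$ is $X'-Y'w$, where $(X',Y')=F(X,Y)$. Also, $\kappa_3$ is a
constant multiple of $(61-3w)/(15-w)$. Hence for $n\geq 4$,
\[ \kappa_n(x_0)\in\frac{\Lambda_n}{\Lambda_{n-1}}\,L^{\times2},
\qquad\text{where } \Lambda_n:=313X_n+315Y_n. \]
So there is a nonempty set $S\subseteq\{3,4,\ldots\}$ of even size for which
$\prod_{n\in S}\Lambda_n$ is a rational square or $5$ times one. Let $N$ be the
\emph{least} element of $S$.

We have $X_n\equiv 1\pmod 5$ for $n\geq 3$, and $(X_n,Y_n)\equiv(1,7)\pmod 8$
for $n\geq 4$. Hence $(X_N+5Y_N)/4$ is a positive odd integer congruent to $-1$
modulo~$5$. (For $N=3$ it is $19$.) So it has a prime factor $\pi\neq 2,5$ with
$\pi\not\equiv 1\pmod 5$.

Modulo $\pi$ we have $b_N\equiv-5$, so $t:=b_{N-1}$ satisfies
$t^2+10t+5\equiv 0$. Then $(t+5)^2\equiv 20$, so $5$ is a square modulo $\pi$.
But $t$ is not: if $t\equiv y^2$, then $(1+y)^5\equiv(1-y)^5$, and
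$(1+y)/(1-y)$ would be a primitive fifth root of unity in $\FF_\pi$. Since
$Y_N=tY_{N-1}^2$ for $N\geq 4$, and $5Y_N=t$ for $N=3$, we see that $Y_N$ is a
nonsquare modulo $\pi$.

Finally, $(X_N,Y_N)\equiv Y_N(-5,1)$, while $F(-5,1)=5(1,-1)$ and
$F(1,-1)=(1,-1)$. So modulo $\pi$ we have $\Lambda_N\equiv-2\cdot25^2\,Y_N$,
and each $\Lambda_n$ with $n>N$ is $-2$ times a nonzero square. As $S$ has even
size, $\prod_{n\in S}\Lambda_n$ is a nonsquare modulo $\pi$. This is the
desired contradiction, and Theorem~\ref{thm:main}(1) gives $H=\Gamma$.
\end{proof}

\end{document}
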